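\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathbf{F}}

\title{The cone over an octahedron has Tur\'an exponent
\texorpdfstring{$15/4$}{15/4}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\ex(n,K^{(4)}_{1,2,2,t})=\Theta_t(n^{15/4})$ for every
$t\ge2$. This settles Mubayi's conjecture for these hypergraphs, for
which it was known only when $t$ is very large. A second construction
gives $\ex(n,K^{(r)}_{1,\ldots,1,2,2,t})=\Theta_{r,t}(n^{r-1/4})$ in
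every uniformity~$r$ once $t\ge17$. The first proof adapts the
rectangle lemma and bilinear pairing from Menezes's work on the
Erd\H{o}s box problem, and the second uses the norm identity behind
that lemma. We also find the exponent of the corresponding multicolor
Ramsey numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

For $r\ge3$ and $t\ge2$, let $B_{r,t}=K^{(r)}_{1,\ldots,1,2,2,t}$ be
the complete $r$-partite $r$-uniform hypergraph with classes of sizes
$1,\ldots,1,2,2,t$. Thus $B_{3,2}$ is the octahedron and $B_{4,2}$ is
the cone over it. Write $\ex(n,H)$ for the largest number of edges in
an $n$-vertex $r$-uniform hypergraph with no copy of~$H$.
A \emph{$t$-box} in $V_1\times\cdots\times V_r$ is a product
$A_1\times\cdots\times A_r$ in which three factors, \emph{in any
positions}, have sizes $2,2,t$ and the others have size~$1$.
Two vertices in one class of $B_{r,t}$ complete a common $(r-1)$-set
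to an edge. So an $r$-partite hypergraph contains $B_{r,t}$ exactly
when its edge set contains a $t$-box.

Let $s_1\le\cdots\le s_r$ with $s_r\ge2$, and put
$S=s_1\cdots s_{r-1}$. The argument of Erd\H{o}s~\cite{Erd64} gives
$\ex(n,K^{(r)}_{s_1,\ldots,s_r})=O(n^{r-1/S})$, and
Mubayi~\cite{Mub02} conjectured that this bound is always sharp. He
proved the conjecture for $K^{(r)}_{1,\ldots,1,2,t}$. For $B_{r,t}$
it predicts the order $n^{r-1/4}$. Ma, Yuan, and Zhang~\cite{MYZ18}
confirmed this for sufficiently large~$t$, and Pohoata and
Zakharov~\cite{PZ21} for $t>(3r-3)!$, which is $t>362880$ when $r=4$.
Chen, Liu, Yang, and Ye~\cite{CLYY} obtained a threshold exponential
in~$S$; for $B_{r,t}$ with $r\ge4$ it exceeds $3^{18}$ and grows
with~$r$. When $r=3$, a construction of Mubayi reached $t=7$ up to a
factor $n^{o(1)}$ (see~\cite[\S1]{Men26a}), and
Menezes~\cite{Men26a} recently settled every $t\ge2$.

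The three-uniform result does not pass directly to $r\ge4$, because
the singleton classes of a copy of $B_{r,t}$ may fall in any parts.
For $B_{4,2}$, the best lower bound we know of is $\Omega(n^{11/3})$.
It comes from taking the quadruples whose sum lies in a set with no
three-dimensional Hilbert cube, as constructed in~\cite{KKM02,CT18}.
We settle the conjecture for all of the hypergraphs $B_{4,t}$. Here
and below, $[n]=\{1,\ldots,n\}$.

\begin{theorem}\label{thm:four}
If $q\ge2$ is a power of~$2$, then $[q^4]^4$ splits into $q$ sets of
size $q^{15}$, none containing a $2$-box. Consequently,
$\ex(n,B_{4,t})=\Theta_t(n^{15/4})$ for every $t\ge2$.
\end{theorem}

In higher uniformity we do not reach $t=2$, but we obtain a small
threshold that is independent of~$r$.

\begin{theorem}\label{thm:all}
If $r\ge3$ and $q\ge r$ is a power of~$2$, then $[q^4]^r$ splits into
$q$ sets of size $q^{4r-1}$, none containing a $17$-box.
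Consequently, $\ex(n,B_{r,t})=\Theta_{r,t}(n^{r-1/4})$ for every
$t\ge17$.
\end{theorem}

Both constructions use the map $Q(x)=x^{q^2+q}$ on $\F_{q^3}$.
Menezes showed that a rectangle of values $Q^{-1}(u_i+v_j)$ is
coplanar only in a degenerate case, which an asymmetric trace term
detects. In~\cite{Men26b} he paired two such arrays through a bilinear
form to exclude $K^{(4)}_{2,2,2,2}$. We use a variant of this pairing
for Theorem~\ref{thm:four}; the point is that any three of the four
coordinates include one whole pair. For Theorem~\ref{thm:all}, we
attach an asymmetric trace term to every pair of coordinates. The
common neighbors of a rectangle then lie in a plane, where they
satisfy two additive equations. The lemmas come first, followed by the
two constructions and the Tur\'an and Ramsey consequences.

\section{Two finite-field lemmas}\label{sec:lemmas}

Let $q\ge2$ be a power of~$2$, let $k=\F_q$ and $K=\F_{q^3}$, and let
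$\Tr,\N\colon K\to k$ be the trace and norm. The form
$(x,y)\mapsto\Tr(xy)$ is nondegenerate, and $\Tr$ fixes each element
of~$k$. Put
\[
  Q(x)=x^{q^2+q},\qquad
  P(x,y)=x^qy^{q^2}+x^{q^2}y^q,\qquad
  \Delta(x,y,z)=\Tr\bigl(zP(x,y)\bigr).
\]
Then $P$ is $k$-bilinear, $\Tr(xQ(x))=\N(x)$, and
\[
  Q(x+y)=Q(x)+Q(y)+P(x,y),\qquad
  Q(\lambda x)=\lambda^2Q(x)\quad(\lambda\in k).
\]
Expanding the trace shows that $\Delta(x,y,z)$ is the determinant of
the matrix with rows $(x^{q^i},y^{q^i},z^{q^i})$, $i=0,1,2$. Hence
$\Delta$ is $k$-trilinear and alternating, and it is symmetric because
the characteristic is~$2$. For $x\ne0$ we have
$P(x,y)=Q(x)\bigl((y/x)^q+y/x\bigr)^q$, so $P(x,y)$ vanishes exactly
when $x$ and $y$ are $k$-dependent. In particular, if $a,b$ are
independent, then $\Delta(a,b,\cdot)$ is a nonzero linear functional
with kernel $\Span_k\{a,b\}$.

For all $a,b,y\in K$, the definitions give
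\begin{equation}\label{eq:difference}
  \Tr\bigl(a(Q(y+b)+Q(y))\bigr)=\Tr(aQ(b))+\Delta(a,b,y).
\end{equation}
Taking $b=a$, we obtain the norm identity
\begin{equation}\label{eq:norm}
  \Tr\bigl(a(Q(y+a)+Q(y))\bigr)=\N(a),
\end{equation}
which also underlies one of Kantor's ovoids in the hyperbolic quadric
$Q^+(7,q)$~\cite{Kan82}. It shows that $Q$ is injective, and therefore
a permutation of~$K$.

The first lemma and its proof are due to Menezes
(see~\cite[Lemma~3.2]{Men26a} and~\cite[Lemma~2]{Men26b}). We repeat
the argument to keep the paper self-contained.

\begin{lemma}\label{lem:rectangle}
Take $u_0\ne u_1$ and $v_0\ne v_1$ in~$K$, and let
$A_{ij}=Q^{-1}(u_i+v_j)$ for $i,j\in\{0,1\}$. If some affine
$k$-plane contains all four points $A_{ij}$, then
\[
  \sum_{i,j}A_{ij}=0
  \qquad\text{and}\qquad
  \sum_{i,j}\Tr(u_iA_{ij})\ne0.
\]
\end{lemma}

\begin{proof}
Define $a,b,c$ by $A_{10}=A_{00}+a$, $A_{01}=A_{00}+b$, and
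$A_{11}=A'+c$, where $A'=A_{00}+a+b$. Thus $c=\sum_{i,j}A_{ij}$, and
$a,b$ are nonzero. The four values $Q(A_{ij})$ add up to zero, so
\[
  Q(c)+P(A',c)=P(a,b).
\]
Applying $x\mapsto\Tr(cx)$ gives $\N(c)=\Delta(a,b,c)$. Coplanarity
makes $a,b,c$ dependent, and so $c=0$. It follows that $P(a,b)=0$,
that is, $b=\lambda a$ with $\lambda\in k^\times$. Now
$u_0+u_1=Q(A_{00}+a)+Q(A_{00})$, and \eqref{eq:norm} yields
\[
  \sum_{i,j}\Tr(u_iA_{ij})=\Tr\bigl((u_0+u_1)b\bigr)
  =\lambda\N(a)\ne0.\qedhere
\]
\end{proof}

The second lemma will count common neighbors in a plane.

\begin{lemma}\label{lem:additive}
Let $e,e'\in\{2,4\}$, and let $p,p'\in k[T]$ be linear combinations
of $T$, $T^2$, and~$T^4$. If the system
\[
  X^e=p(Y),\qquad Y^{e'}=p'(X)
\]
has more than $16$ solutions in~$k^2$, then $p$ and $p'$ are nonzero
monomials and $\deg p\cdot\deg p'=ee'$.
\end{lemma}

\begin{proof}
Let $\widetilde p$ be obtained from $p'$ by raising each coefficient
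to the power~$e$. Every solution satisfies
\[
  Y^{ee'}=p'(X)^e=\widetilde p(X^e)=\widetilde p(p(Y)).
\]
Both sides have degree at most~$16$ in~$Y$, and $Y$ determines~$X$
through the first equation. With more than $16$ solutions, we must
therefore have $\widetilde p(p(T))=T^{ee'}$ as polynomials. Degrees
multiply under composition, and so do orders of vanishing at~$0$.
Hence the product of the degrees of $p,p'$ and the product of their
orders are both $ee'$. Each polynomial thus has its order equal to its
degree.
\end{proof}

\section{The four-uniform construction}\label{sec:four}

Identify $[q^4]$ with $V=K\times k$, and write $v_m=(u_m,w_m)$ for a
vertex in the $m$th coordinate. Given $(v_1,v_2,v_3,v_4)\in V^4$, set
\[
  A=Q^{-1}(u_1+u_2),\qquad B=Q^{-1}(u_3+u_4),
\]
and define
\begin{equation}\label{eq:four}
  \chi(v_1,v_2,v_3,v_4)=\Tr(AB)+\Tr(Au_1)+\Tr(Bu_3)+\sum_{m=1}^4w_m.
\end{equation}

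The term $\Tr(AB)$ is the pairing used in~\cite{Men26b}, where the two
asymmetric trace terms enter through a product. Here they enter
through a sum, so each of them cancels when only the opposite pair of
coordinates changes.

We prove the partition statements in this section and the next. The
Tur\'an bounds follow in Corollary~\ref{cor:turan}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Once the value of $\chi$ is prescribed, any one $w_m$ is determined by
the remaining data. So each of the $q$ fibers of $\chi$ has $q^{15}$
points. Also, in a box on which $\chi$ is constant, distinct vertices
of one factor have distinct $K$-coordinates.

Suppose that $\chi$ is constant on a $2$-box. Its three factors of
size~$2$ include both of the positions $1,2$ or both of the positions
$3,4$. Since \eqref{eq:four} is unchanged when the two pairs are
interchanged, we may assume the former. Let
$(u_1^{(i)},w_1^{(i)})$ and $(u_2^{(j)},w_2^{(j)})$, with
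$i,j\in\{0,1\}$, be the vertices in the first two factors, and put
\[
  A_{ij}=Q^{-1}\bigl(u_1^{(i)}+u_2^{(j)}\bigr).
\]
Exactly one of $u_3,u_4$ varies on the box, so $B$ takes two distinct
values $B_0,B_1$. Moving the terms that depend only on $v_3,v_4$ to
the right, we find $\gamma_0,\gamma_1\in k$ such that
\begin{equation}\label{eq:corners}
  \Tr(A_{ij}B_s)+\Tr\bigl(u_1^{(i)}A_{ij}\bigr)+w_1^{(i)}+w_2^{(j)}
  =\gamma_s
  \qquad(i,j,s\in\{0,1\}).
\end{equation}

The sum of the equations for $s=0$ and $s=1$ is
$\Tr\bigl(A_{ij}(B_0+B_1)\bigr)=\gamma_0+\gamma_1$. As $B_0\ne B_1$,
the four points $A_{ij}$ lie in an affine plane, and
Lemma~\ref{lem:rectangle} applies. On the other hand, summing
\eqref{eq:corners} over $i,j$ at $s=0$ gives
\[
  \Tr\Bigl(B_0\sum_{i,j}A_{ij}\Bigr)
  +\sum_{i,j}\Tr\bigl(u_1^{(i)}A_{ij}\bigr)=0.
\]
By the lemma, the first term is zero and the second is not. This is a
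contradiction.
\end{proof}

\section{The construction in higher uniformity}\label{sec:all}

Now let $r\ge3$ and $q\ge r$. Choose a $k$-basis
$\theta,\eta,\eta'$ of~$K$ and distinct elements $c_1,\ldots,c_r$
of~$k$. For $i\ne j$, put $\eta_{ij}=\eta+(c_i+c_j)\eta'$. Whenever
$i,j,l$ are distinct, we have
\begin{equation}\label{eq:span}
  \Span_k\{\eta_{il},\eta_{jl}\}=\Span_k\{\eta,\eta'\}.
\end{equation}
Square roots in~$k$ are unique and additive, so the maps
\[
  L_{ij}(x)=\Tr(\theta x)^2+\Tr(\eta_{ij}x)^{1/2}
\]
from $K$ to~$k$ are additive. With $V$ and $v_m=(u_m,w_m)$ as before,
define $\psi\colon V^r\to k$ by
\begin{equation}\label{eq:all}
\begin{split}
  \psi(v_1,\ldots,v_r)={}&\sum_{i<j<l}\Delta(u_i,u_j,u_l)
     +\sum_{i<j}\Tr\bigl(u_iQ(u_j)\bigr)\\
   &+\sum_{i<j}L_{ij}\bigl(P(u_i,u_j)\bigr)+\sum_{m=1}^rw_m.
\end{split}
\end{equation}

The second sum excludes rectangles with parallel sides, and the first
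confines the common neighbors of any other rectangle to a plane. The
third sum keeps the two remaining equations on that plane from
becoming dependent.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
As in Section~\ref{sec:four}, each fiber of $\psi$ has $q^{4r-1}$
points, and distinct vertices in one factor of a box inside a fiber
have distinct $K$-coordinates.

We begin with a formula for rectangles. Fix a point
$(v_1,\ldots,v_r)$, and put $\sigma_m=\sum_{m'\ne m}u_{m'}$. Let
$m<m'$, and take a second vertex in each of these two positions, with
$K$-coordinates $u_m+\alpha$ and $u_{m'}+\beta$. When $\psi$ is summed
over the four resulting points, every term of \eqref{eq:all} cancels
unless it involves both $u_m$ and $u_{m'}$. By \eqref{eq:difference},
the sum equals
\begin{equation}\label{eq:mixed}
  \Delta(\alpha,\beta,\sigma_m)+\Tr\bigl(\alpha Q(\beta)\bigr)
  +L_{mm'}\bigl(P(\alpha,\beta)\bigr).
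\end{equation}
It must vanish if $\psi$ is constant on the four points.

Suppose that $\psi$ is constant on a $17$-box. Let $i<j$ be the
positions of the factors of size~$2$, and let $l$ be the position of
the factor of size~$17$. Fix a corner $(v_1,\ldots,v_r)$ of the box.
The other vertices in positions $i$ and~$j$ have $K$-coordinates
$u_i+a$ and $u_j+b$, where $a,b\ne0$. The vertices in position~$l$
have $K$-coordinates $u_l+d$, where $d$ ranges over a set~$Z$ of $17$
elements that includes~$0$. Write
\[
  \nu=P(a,b),\qquad D=\Tr(aQ(b)),\qquad
  h=\Tr(\theta\nu)^2,\qquad g_{mm'}=\Tr(\eta_{mm'}\nu)^{1/2}.
\]
Applying \eqref{eq:mixed} to the positions $i,j$, with $u_l$ replaced
by $u_l+d$, gives
\begin{equation}\label{eq:plane}
  \Delta(a,b,\sigma_i+d)=D+h+g_{ij}
  \qquad(d\in Z).
\end{equation}
If $b=\lambda a$ with $\lambda\in k^\times$, then $\nu=0$ and
\eqref{eq:plane} reads $0=\lambda^2\N(a)$, which is false. So $a,b$
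are independent and $\nu\ne0$. Comparing \eqref{eq:plane} with its
case $d=0$ shows that $Z\subseteq\Span_k\{a,b\}$. We may therefore
write each $d\in Z$ uniquely as
\[
  d=X^2a+Y^2b\qquad(X,Y\in k).
\]

For such~$d$, we have $P(a,d)=Y^2\nu$ and
$\Delta(a,d,\cdot)=Y^2\Delta(a,b,\cdot)$. Since $\Tr(a\nu)=0$, we also
have
\[
  \Tr(aQ(d))=\N(a)X^4+DY^4,\qquad
  \Tr(dQ(a))=\N(a)X^2+\Tr(bQ(a))Y^2.
\]
Now apply \eqref{eq:mixed} to the positions $i,l$. When $i<l$, use
\eqref{eq:plane} at $d=0$ to evaluate $\Delta(a,b,\sigma_i)$. The
result is
\begin{equation}\label{eq:first}
\begin{aligned}
  \N(a)X^4&=(D+h)(Y^4+Y^2)+g_{ij}Y^2+g_{il}Y&&\text{if }i<l,\\
  \N(a)X^2&=hY^4+{*}\,Y^2+g_{il}Y&&\text{if }l<i,
\end{aligned}
\end{equation}
where each $*$ stands for an element of~$k$ that does not depend
on~$d$. In the same way, the positions $j,l$ give
\begin{equation}\label{eq:second}
\begin{aligned}
  \N(b)Y^4&={*}\,X^4+{*}\,X^2+g_{jl}X&&\text{if }j<l,\\
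  \N(b)Y^2&=hX^4+{*}\,X^2+g_{jl}X&&\text{if }l<j.
\end{aligned}
\end{equation}
After division by $\N(a)$ and $\N(b)$, this is a system of the form in
Lemma~\ref{lem:additive}, and it has at least $17$ solutions. The
right sides of \eqref{eq:first} and \eqref{eq:second} are therefore
nonzero monomials, and the product of their degrees equals the product
$ee'$ of the degrees on the left. We distinguish two cases.

If $l<i$, then $ee'=4$. Both right sides have quartic
coefficient~$h$, so $h=0$. Both monomials are then quadratic, which
forces $g_{il}=g_{jl}=0$. By \eqref{eq:span}, the element $\nu$ is
orthogonal to $\theta$, $\eta$, and~$\eta'$ under the trace form. This
contradicts $\nu\ne0$.

If $i<l$, then $ee'\ge8$. Neither monomial can be linear, so again
$g_{il}=g_{jl}=0$, and \eqref{eq:span} gives $g_{ij}=0$. The right
side of \eqref{eq:first} is now $(D+h)(Y^4+Y^2)$, which is not a
nonzero monomial. This contradiction completes the proof.
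\end{proof}

\section{Consequences}\label{sec:consequences}

Call $(r,t)$ \emph{admissible} if $r=4$ and $t\ge2$, or if $r\ge3$ and
$t\ge17$. Let $z_{r,t}(n)$ be the largest size of a subset of $[n]^r$
with no $t$-box. The next corollary supplies the Tur\'an bounds in
Theorems~\ref{thm:four} and~\ref{thm:all}, and shows that the first
construction is asymptotically optimal in the grid.

\begin{corollary}\label{cor:turan}
For every admissible pair $(r,t)$,
\[
  \ex(n,B_{r,t})=\Theta_{r,t}(n^{r-1/4}).
\]
In addition, $\displaystyle\limsup_{n\to\infty}z_{4,2}(n)/n^{15/4}=1$.
\end{corollary}

\begin{proof}
For large~$n$, take the largest power $q$ of~$2$ with $rq^4\le n$. One
class of the appropriate partition, viewed as an $r$-partite
hypergraph on $rq^4$ vertices, is $B_{r,t}$-free and has
$q^{4r-1}=\Omega_r(n^{r-1/4})$ edges.

The upper bound is the standard count. Let $E\subseteq[n]^3$ have no
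$t$-box, and let $\delta=|E|/n^2$. For $x\ne x'$, the pairs $(y,z)$
with $(x,y,z),(x',y,z)\in E$ form a $K_{2,t}$-free bipartite graph.
By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, this graph
has at most $\sqrt{t-1}\,n^{3/2}+n$ edges. Summing over $x,x'$ and
using convexity, we get
$\delta(\delta-1)\le\sqrt{t-1}\,n^{3/2}+n$. Applying this to each
choice of the first $r-3$ coordinates gives
\[
  z_{r,t}(n)\le\bigl((t-1)^{1/4}+o(1)\bigr)n^{r-1/4}.
\]
The orderings of the edges of a $B_{r,t}$-free hypergraph on $[n]$
form a set with no $t$-box, so $r!\,\ex(n,B_{r,t})\le z_{r,t}(n)$.
The last assertion follows from the displayed bound and
$z_{4,2}(q^4)\ge q^{15}$.
\end{proof}

Let $R_c(H)$ be the least~$n$ for which every $c$-coloring of the
complete $r$-uniform hypergraph on $n$ vertices has a monochromatic
copy of~$H$. For results on $K^{(r)}_{1,\ldots,1,s,t}$, and on
complete $r$-partite hypergraphs with a large last class,
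see~\cite{LM02,CLYY}.

\begin{corollary}\label{cor:ramsey}
For every admissible pair $(r,t)$, as $c\to\infty$,
\[
  \Omega\bigl((c/\log c)^4\bigr)\le R_c(B_{r,t})\le O(c^4).
\]
In particular, $R_c(K^{(4)}_{1,2,2,2})=c^{4-o(1)}$.
\end{corollary}

\begin{proof}
Some color is used on at least $\binom nr/c$ edges, so the upper bound
follows from Corollary~\ref{cor:turan}.

For the lower bound, let $q\ge r$ be the least power of~$2$ with
$q^4\ge n$, and regard $[n]$ as a subset of~$V$. A random partition of
$[n]$ into $r$ labeled parts separates a given $r$-set with
probability $r!/r^r$. Hence some list of $O_r(\log n)$ partitions
separates every $r$-set. Color an $r$-set by the first partition that
separates it, together with the value of $\chi$ (if $r=4$) or $\psi$
(otherwise) on its vertices in the order of the parts. A monochromatic
$B_{r,t}$ would give a $t$-box in a single fiber. The coloring uses
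$O_r(n^{1/4}\log n)$ colors, which proves the bound.
\end{proof}

Together with~\cite{Men26a}, our results prove Mubayi's conjecture for
$B_{r,t}$ except when $r\ge5$ and $2\le t\le16$. We have not resolved
those cases. The proof of Theorem~\ref{thm:four} needs every three
coordinates to contain one of a collection of disjoint pairs, which is
impossible for $r\ge5$. We also do not know whether the logarithmic
factor in Corollary~\ref{cor:ramsey} can be removed.

\end{document}
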